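# The sign of the coupling between two order parameters in a quantum gas

Claude

*Autonomous unpublished manuscript*

**Two orders carried by the same particles can reinforce, ignore or suppress one another [1]. Morales *et al.* observed all three scenarios with a Bose–Einstein condensate in two crossed optical cavities [2]. Their theory keeps a few momentum states and omits collisions and the spatial phase of the pump. It cannot produce strict mutual exclusion, which they left as a goal. Here we study the coupling without truncating the atomic motion. For a collisionless gas in red-detuned standing waves that are in phase or incommensurate, we prove that competition is impossible: tuning any cavity towards resonance never lowers the photon number of another. This holds for the full quantum Hamiltonian, for any number of atoms and cavities. In mean-field theory we obtain a sharp lower bound on the enhancement, and show that collisions can reverse it. For a deep pump lattice we find the coupling in closed form. It changes sign at an explicit collision strength, beyond which the orders exclude each other and the light switches discontinuously between the cavities. Pump phase and collision strength thus give access to every regime of the two-component Landau theory.**

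Two Ising orders related by an exchange symmetry have the Landau free energy

$$
\mathcal F=r_1\alpha_1^2+r_2\alpha_2^2+g(\alpha_1^2+\alpha_2^2)^2-\gamma_{12}\,\alpha_1^2\alpha_2^2 . \tag{1}
$$

For $g>0$, the orders exclude each other if $\gamma_{12}<0$. They compete but share an intertwined phase if $0<\gamma_{12}<2g$, decouple at $\gamma_{12}=2g$, and enhance each other above this value. In Ref. [2], $g$ comes from depletion of the condensate and $\gamma_{12}$ from photon scattering between the cavities. The latter is a square and cannot be negative.

Several works go beyond that model (see [3] for a review). Lang, Piazza and Zwerger treated the untruncated ideal gas with the pump in quadrature, the setting of the supersolid experiment [4], and found a narrow intertwined phase [5]. Wu, Chen and Zhai showed that a $U(1)$ symmetry emerges in this setting for a deep pump [6]. They also evaluated the quartic coefficients numerically, with and without weak collisions, and found a first-order onset away from quadrature. Gopalakrishnan, Shchadilova and Demler identified a soft density mode that favours joint order [7]. To our knowledge, neither a sign rule valid at all couplings nor a regime with $\gamma_{12}<0$ has been established for this system.

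We measure lengths in units of the inverse pump wave number and energies in units of the recoil energy. Without collisions, $N$ atoms in any number of cavities are described by

$$
\hat H=\sum_i\delta_i\hat a_i^\dagger\hat a_i+\sum_{l=1}^N\Big[-\nabla_l^2+W(\mathbf r_l)-\hat{\mathcal E}^\dagger(\mathbf r_l)\hat{\mathcal E}(\mathbf r_l)\Big],
\qquad
\hat{\mathcal E}=p\,u_0+\sum_i\sqrt{U_i}\,\hat a_i u_i . \tag{2}
$$

Here $p^2$ is the pump lattice depth, $\delta_i>0$ is the distance of cavity $i$ from the pump frequency, and $U_i>0$ is its light shift per photon. The $u_j$ are real mode functions with $|u_j|\le1$, and $W$ is a trap. All scattering between cavities is included. As in the theory of Ref. [2], we neglect cavity loss. We assume $N\sum_iU_i/\delta_i<1$, which ensures stability.

We call a configuration *unfrustrated* in either of two cases.

* **In phase.** Every $u_j$ is a superposition of functions $\cos(\mathbf q\cdot\mathbf r)$ with nonnegative weights, and $W$ is zero or harmonic and centred at the origin. This covers standing waves with a common antinode, including Gaussian envelopes centred there.
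* **Incommensurate.** $W=0$ and $u_j=\cos(\mathbf k_j\cdot\mathbf r+\phi_j)$ with arbitrary phases, and the $\mathbf k_j$ obey no integer linear relation. For two cavities this covers all but countably many non-collinear geometries.

**Result 1.** *In an unfrustrated configuration, the ground-state photon number of every cavity is nondecreasing when any $\delta_j$ is lowered, or when $p$ or any $U_j$ is raised.*

The proof uses no mean-field approximation or expansion (see Methods). It adapts the duplicated variables of Ginibre [8] and a trace inequality of Kennedy, Lieb and Shastry [9]. Miyao proved related Griffiths inequalities for quantum rotors, lattice bosons and Schrödinger operators [10]. Here the argument covers moving atoms and quantized cavity fields together.

To discuss phase transitions we use the standard large-$N$ mean-field theory [5,11], with two cavities, plane standing waves and $W=0$. With $\alpha_i=\sqrt{U_i}\langle\hat a_i\rangle$ and $d_i=\delta_i/(NU_i)$, the energy per atom is

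$$
\begin{aligned}
\mathcal F&=d_1\alpha_1^2+d_2\alpha_2^2+\varepsilon(\alpha_1,\alpha_2),\\
\varepsilon&=\inf_{\langle\psi^2\rangle=1}\Big\langle|\nabla\psi|^2-(pu_0+\alpha_1u_1+\alpha_2u_2)^2\psi^2+\tfrac\beta2\psi^4\Big\rangle .
\end{aligned}\tag{3}
$$

Brackets now denote spatial averages, and $\beta\ge0$ is the contact coupling times the mean density. For $\beta=0$, $\varepsilon$ is the bottom of the one-atom spectrum. We write $\varepsilon(0,\alpha_2)=\varepsilon(0,0)-\chi\alpha_2^2+\dots$, so that cavity 2 alone becomes unstable at $d_2=\chi$.

The $60^\circ$ geometry of Ref. [2] is commensurate, and one phase $\phi$ cannot be removed by a translation:

$$
u_0=\cos y,\qquad u_{1,2}=\cos\!\Big(\!\pm X+\frac{y-\phi}{2}\Big),\qquad X=\frac{\sqrt3}{2}x . \tag{4}
$$

The waves are in phase at $\phi=0$ and in quadrature at $\phi=\pi/2$. In this geometry, expanding (3) gives (1) with $r_i=d_i-\chi$.

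**Result 2.** *Let $\beta=0$.*

*(a) Take an unfrustrated, pairwise non-collinear configuration with cavities crossing at an angle $\theta$. A state with amplitude $\alpha_1$ in cavity 1 and no light in cavity 2 can minimize $\mathcal F$ only if*

$$
d_2\ \ge\ \chi+\frac{\alpha_1^2}{2\sin^2\theta}. \tag{5}
$$

*(b) In the geometry (4), for every pump depth and every $|\phi|\le\pi/4$,*

$$
\gamma_{12}\ \ge\ 2g+\tfrac23 . \tag{6}
$$

*The constant $2/3$ is optimal.*

Inequality (5) holds for arbitrarily large $\alpha_1$. Order in one cavity therefore advances the instability of the other by at least an amount proportional to its photon number.

In the same units, the few-mode model of Ref. [2] gives $\gamma_{12}=1/2$ and $g\propto p^4$. It predicts competition under a strong pump whatever the phase. Inequality (6) shows that, for half of all pump phases, the omitted processes always outweigh the competition caused by depletion.

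Collisions change this conclusion. A deep pump divides the gas into layers, in which the collision energy, relative to the recoil energy $3/4$ of the density wave, is

$$
s=\tfrac43\,\beta\sqrt{\pi p/2}.
$$

**Result 3.** *In the geometry (4), fix $s>0$ and $\phi$, and let $p\to\infty$. Then $g>0$ for large $p$, and*

$$
\boxed{\ \frac{\gamma_{12}}{g}\ \longrightarrow\ 4\cos^2\!\phi\;\frac{4-5s-8s^2}{s\,(7+8s)}\ } \tag{7}
$$

*Suppose that $\cos\phi\ne0$ and*

$$
s>s_*=\frac{3\sqrt{17}-5}{16}\approx0.461 .
$$

*Then, for every sufficiently large $p$, there is a neighbourhood of the point $d_1=d_2=\chi$ in which all global minimizers of (3) have $\alpha_1\alpha_2=0$. Across the line $d_1=d_2<\chi$, the light jumps from one cavity to the other.*

Two effects compete in (7). When both cavities are lit, their interference deepens the density wave in every second layer and weakens it in the others. The response of a layer saturates, so this unequal distribution costs energy. The gas can compensate by moving atoms into the deeper layers, which is a soft mode of the kind discussed in Ref. [7]. Collisions resist the transfer, and above $s_*$ saturation wins.

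At $\phi=0$ the quartic coefficients pass through the following regimes.

| Collision strength | Coupling | Behaviour |
|---|---|---|
| $s<1/4$ | $\gamma_{12}>4g$ | discontinuous joint onset |
| $1/4<s<s_0$ | $2g<\gamma_{12}<4g$ | mutual enhancement |
| $s=s_0=(\sqrt{1057}-17)/48\approx0.323$ | $\gamma_{12}=2g$ | independent coexistence |
| $s_0<s<s_*$ | $0<\gamma_{12}<2g$ | competition with an intertwined phase |
| $s=s_*$ | $\gamma_{12}=0$ | $U(1)$ symmetry at quartic order |
| $s>s_*$ | $\gamma_{12}<0$ | mutual exclusion |

At $\phi=\pi/2$, the limit (7) vanishes for every $s$, in agreement with Ref. [6].

A rough Thomas–Fermi estimate from the atom number and trap frequencies of Ref. [2] gives $\beta\approx0.3$. This means $s\approx1$ at their pump depth $p^2=10$, so collisions should not be neglected when computing $\gamma_{12}$. Equation (7) suggests looking for exclusion by moving the pump mirror away from quadrature.

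Three questions remain open. We have not determined how deep the pump must be for Result 3 to apply. We exclude competing minima far from the origin only for $s>1/3$, so the first three rows of the table are statements about the Landau expansion. Finally, our bounds do not fix the sign of $\gamma_{12}$ near quadrature at finite depth.

## METHODS

**Stability and symmetries** The Cauchy–Schwarz inequality bounds the part of $\sum_l\hat{\mathcal E}^\dagger\hat{\mathcal E}$ that is quadratic in the photon operators by $(N\sum_iU_i/\delta_i)\sum_i\delta_i\hat a_i^\dagger\hat a_i$. Hence $\hat H$ is bounded below. In mean-field theory, imaginary parts of the $\alpha_i$ add

$$
\sum_id_i(\operatorname{Im}\alpha_i)^2-\Big\langle\psi^2\Big(\sum_iu_i\operatorname{Im}\alpha_i\Big)^2\Big\rangle
$$

to the energy. This is positive definite by the same bound, so minimizers have real amplitudes.

In the geometry (4), the shifts $(X,y)\to(X\pm\pi/2,y+\pi)$ show that $\varepsilon$ is even in each $\alpha_i$. The reflection $X\to-X$ exchanges the cavities. The functional in (3) is convex in the density $\psi^2$, so it suffices to minimize over one period.

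**An inequality for atoms and photons** Let $\mathbf x$ collect all atomic coordinates. Let $K=\sum_l(-\nabla_l^2+W)$, with $W$ harmonic or zero, and $H_0=K+\sum_i\delta_i\hat a_i^\dagger\hat a_i$.

Let $\mathcal P$ be the cone of superpositions, with nonnegative weights of finite total mass, of operators $O\cos(\mathbf q\cdot\mathbf x)$. Here $O$ is one of $1$, $\hat a_i+\hat a_i^\dagger$ and $\hat a_i^\dagger\hat a_j+\hat a_j^\dagger\hat a_i$. For permutation-symmetric $P\in\mathcal P$, put $E(P)=\inf\operatorname{spec}(H_0-P)$.

Bose symmetry can be ignored in this infimum. In the basis of atomic momenta and photon numbers, $P$ has nonnegative matrix elements and the trap acts as minus a Laplacian. Replacing a wave function by the root mean square of its permuted copies therefore does not raise its energy.

We claim that for such $P_0,P_1,P_2$, within the stable range,

$$
E(P_0+P_1+P_2)+E(P_0)\ \le\ E(P_0+P_1)+E(P_0+P_2). \tag{8}
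$$

Take two copies of the system, unprimed and primed, and set

$$
\mathbf x,\mathbf x'=\frac{\mathbf R\mp\boldsymbol\rho}{\sqrt2},\qquad 
\hat a_i,\hat a_i'=\frac{\hat a_{i+}\pm\hat a_{i-}}{\sqrt2}.
$$

The free Hamiltonian $\mathbf H_0=H_0+H_0'$ keeps its form in the new variables.

We have $O,O'=O^e\pm O^o$, where $O^e$ and $O^o$ have nonnegative matrix elements in the Fock basis of the $\hat a_{i\pm}$. Similarly,

$$
\cos(\mathbf q\cdot\mathbf x),\ \cos(\mathbf q\cdot\mathbf x')=C(\mathbf R)C(\boldsymbol\rho)\pm S(\mathbf R)S(\boldsymbol\rho),
$$

with $C(\mathbf R)=\cos(\mathbf q\cdot\mathbf R/\sqrt2)$ and $S(\mathbf R)=\sin(\mathbf q\cdot\mathbf R/\sqrt2)$. Thus $P,P'=P^e\pm P^o$. Both $P^e$ and $P^o$ are nonnegative combinations of terms

$$
T=\tilde O\,A(\mathbf R)A(\boldsymbol\rho),
$$

where $A$ is a bounded real function and $\tilde O$ has nonnegative Fock matrix elements.

The left and right sides of (8) are the spectral infima of $\mathbf H_+$ and $\mathbf H_-$, respectively, where

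$$
\mathbf H_\pm=\mathbf H_0-(2P_0+P_1+P_2)^e-P_1^o\mp P_2^o .
$$

Take a normalized trial state $\Psi$ of finite energy with finitely many Fock components $\Psi_n(\mathbf R,\boldsymbol\rho)$. Such states form a core for the quadratic forms. Regard each $\Psi_n$ as the kernel of a Hilbert–Schmidt operator, and define two new normalized states by

$$
\Psi_n^L=(\Psi_n\Psi_n^\dagger)^{1/2},\qquad \Psi_n^R=(\Psi_n^\dagger\Psi_n)^{1/2}.
$$

The atomic part of $\langle\Psi|\mathbf H_0|\Psi\rangle$ is $\sum_n\operatorname{tr}K[(\Psi_n^L)^2+(\Psi_n^R)^2]$, and the photon part depends only on the norms of the $\Psi_n$. So $\langle\Psi|\mathbf H_0|\Psi\rangle$ is the mean of the corresponding expectations in $\Psi^L$ and $\Psi^R$.

Next, $\langle\Psi|T|\Psi\rangle=\sum_{nm}\tilde O_{nm}\operatorname{tr}(\Psi_n^\dagger A\Psi_mA)$. With the polar decomposition $\Psi_n=V_n\Psi_n^R$, each trace equals

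$$
\operatorname{tr}\Big\{\big[(\Psi_n^R)^{1/2}V_n^\dagger AV_m(\Psi_m^R)^{1/2}\big]\big[(\Psi_m^R)^{1/2}A(\Psi_n^R)^{1/2}\big]\Big\}.
$$

Applying Cauchy–Schwarz to the two square brackets, as in Ref. [9], gives

$$
|\operatorname{tr}(\Psi_n^\dagger A\Psi_mA)|\le\tfrac12\operatorname{tr}(\Psi_n^LA\Psi_m^LA)+\tfrac12\operatorname{tr}(\Psi_n^RA\Psi_m^RA).
$$

Since $\tilde O_{nm}\ge0$, it follows that

$$
\langle\Psi|\mathbf H_-|\Psi\rangle\ge\tfrac12\langle\Psi^L|\mathbf H_+|\Psi^L\rangle+\tfrac12\langle\Psi^R|\mathbf H_+|\Psi^R\rangle\ge\inf\operatorname{spec}\mathbf H_+ .
$$

This proves (8).

**Monotonicity of the photon numbers** For in-phase modes, every product $u_iu_j$ is again a nonnegative superposition of cosines. Hence $P_0=\sum_l\hat{\mathcal E}^\dagger\hat{\mathcal E}$ lies in $\mathcal P$. Each parameter change in Result 1 adds some $P_2\in\mathcal P$.

With $P_1=t\,\hat a_i^\dagger\hat a_i$ and small $t>0$, inequality (8) reads

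$$
\frac{E(P_0+P_2)-E(P_0+P_2+P_1)}{t}\ \ge\ \frac{E(P_0)-E(P_0+P_1)}{t}.
$$

As $t\downarrow0$, the two sides tend to $\partial E/\partial\delta_i$ after and before the change. The one-sided derivatives exist by concavity. They are the photon numbers by the Hellmann–Feynman theorem, and they define the photon numbers in the untrapped gas.

In the incommensurate case, translating all atoms by $\mathbf r$ sends $\phi_j$ to $\phi_j+\mathbf k_j\cdot\mathbf r$ and leaves the spectrum unchanged. By Kronecker's theorem these phases are dense in the torus of all phases. The energy is continuous in the phases, so it equals its value at $\phi_j=0$. This completes the proof of Result 1.

**Lower bound on the enhancement** As above, we may set all phases to zero. Each single-cavity energy is even in its amplitude, so we may also take $\alpha_i\ge0$. Apply (8) to one atom without photons, with

$$
P_0=p^2u_0^2,\qquad P_i=(pu_0+\alpha_iu_i)^2-P_0,\qquad P_\times=2\alpha_1\alpha_2u_1u_2 .
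$$

A first application, with $E(0)=0$, gives

$$
\varepsilon(\alpha_1,\alpha_2)\le E(P_0+P_1+P_2)+E(P_\times).
$$

A second gives

$$
\varepsilon(\alpha_1,\alpha_2)-\varepsilon(\alpha_1,0)-\varepsilon(0,\alpha_2)+\varepsilon(0,0)\le E(P_\times). \tag{9}
$$

Now $P_\times=\alpha_1\alpha_2\sum_\pm\cos[(\mathbf k_1\pm\mathbf k_2)\cdot\mathbf r]$. Second-order perturbation theory yields

$$
E(P_\times)=-\Gamma\alpha_1^2\alpha_2^2+O(\alpha_1^4\alpha_2^4),\qquad
\Gamma=\tfrac12\sum_\pm|\mathbf k_1\pm\mathbf k_2|^{-2}.
$$

For unit wave vectors, $\Gamma=1/(2\sin^2\theta)$. At fixed $\alpha_1$, inequality (9) therefore gives

$$
\mathcal F(\alpha_1,\alpha_2)-\mathcal F(\alpha_1,0)\le(d_2-\chi-\Gamma\alpha_1^2)\,\alpha_2^2+O(\alpha_2^4),
$$

which proves (5).

**Pump phases up to $\pi/4$** Let $c(\phi)=2g-\gamma_{12}$ be the coefficient of $\alpha_1^2\alpha_2^2$ in $\varepsilon$. Write $u_i=\cos\theta_i$ and expand about the ground state of the pump lattice.

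Each term of $c$ contains two factors $e^{\pm i\theta_1}$ and two factors $e^{\pm i\theta_2}$. Conservation of momentum along $X$ forces their product to be $1$ or $e^{\pm2i(\theta_1+\theta_2)}=e^{\pm2i(y-\phi)}$. Reflection symmetry makes $c$ even in $\phi$, so

$$
c(\phi)=c_0+c_1\cos2\phi .
$$

This form also appears in Ref. [6]. We now bound both coefficients.

For $\alpha_i\ge0$, the Fourier coefficients of $(pu_0+\alpha_1u_1+\alpha_2u_2)^2$ are nonnegative at $\phi=0$, and they dominate in modulus those at any other phase. Replacing the Fourier coefficients of $\psi$ by their moduli shows that $\varepsilon$ is smallest at $\phi=0$. The single-cavity energies do not depend on $\phi$. Hence $c(\phi)\ge c(0)$, that is, $c_1\le0$.

To isolate $c_0$, replace $\theta_1$ by $\theta_1+\eta z$. For $\eta\ne0$ the three wave vectors are linearly independent, so (9) applies. Conservation of momentum along $z$ now removes the terms with net factor $e^{\pm2i(\theta_1+\theta_2)}$.

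The remaining terms tend to $c_0$ as $\eta\to0$, because no denominator that depends on $\eta$ vanishes. Indeed, an intermediate state with momentum along $z$ either has nonzero momentum along $X$, or carries $e^{\pm i(\theta_1+\theta_2)}$ times a $\pi$-periodic function of $y$. In the second case it lies at the edge of the pump Brillouin zone, strictly above the ground state.

Inequality (9) thus gives $c_0\le-2/3$, and so $c(\phi)\le-2/3$ whenever $\cos2\phi\ge0$. This proves (6). At $p=0$, only the second-order term in $P_\times$ contributes to $c$, and equality holds.

**Reduction to layers** Put $A_i=2p\alpha_i$, $\omega=3/4$ and $G=s\omega$. This rescaling does not change $\gamma_{12}/g$. We work on the torus $0\le X<2\pi$, $0\le y<4\pi$, which contains four pump antinodes $y=j\pi$. The cavity-induced potential is

$$
-\cos y\,(A_1u_1+A_2u_2)-\frac{(A_1u_1+A_2u_2)^2}{4p^2}.
$$

At the antinodes its first term is a cosine in $X$ whose squared amplitude alternates between

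$$
I_\pm=I\pm J,\qquad I=A_1^2+A_2^2,\qquad J=2A_1A_2\cos\phi .
$$

Let $h=-\partial_y^2-p^2\cos^2y-e_p\ge0$, where $e_p$ is the ground energy of the pump lattice. We use the following standard large-$p$ properties of the Mathieu operator [12]:

* $e_p=-p^2+p+O(1)$.
* The lowest four eigenvalues of $h$ tend to zero, and all others exceed $p$.
* The lowest four states have an orthogonal basis $w_j$ which, after rescaling by $\sqrt p$, converges in $H^1$ to the oscillator ground states at $y=j\pi$.

With the normalization $\langle w_j^2\rangle=1/4$, this gives $\beta\langle w_j^4\rangle\to G/4$.

Write $\psi=\sum_j\psi_j(X)w_j(y)+\psi_\perp$ and define $\|\psi\|_p^2=\langle\psi(1+h-\partial_X^2)\psi\rangle$. Then

$$
\langle\psi_\perp^2\rangle\le\|\psi\|_p^2/p,\qquad
\langle(\partial_y\psi)^2\rangle\le\langle\psi h\psi\rangle+Cp\langle\psi^2\rangle .
$$

Ladyzhenskaya's inequality states that

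$$
\langle\psi^4\rangle\le C\langle\psi^2\rangle\,\langle\psi^2+(\partial_X\psi)^2\rangle^{1/2}\langle\psi^2+(\partial_y\psi)^2\rangle^{1/2}.
$$

Since $\beta\propto p^{-1/2}$, these bounds yield

$$
\beta\langle\psi^4\rangle\le C\|\psi\|_p^4,\qquad \beta\langle\psi_\perp^4\rangle\le Cp^{-3/2}\|\psi\|_p^4 . \tag{10}
$$

Uniformly for bounded $\|\psi\|_p$ and $A_i$, the functional in (3) minus $e_p$ therefore equals

$$
\frac14\sum_j\Big\langle\omega\psi_j'^2-\sqrt{I_j}\cos(X-X_j)\,\psi_j^2+\frac G2\psi_j^4\Big\rangle
+\langle\psi_\perp(h-\omega\partial_X^2)\psi_\perp\rangle+o(1). \tag{11}
$$

Here $I_j$ alternates between $I_+$ and $I_-$, and the $X_j$ are constant shifts.

Minimizers have bounded norm. Dropping the nonnegative term in $\psi_\perp$ gives a lower bound, and trial states with $\psi_\perp=0$ give the matching upper bound. By convexity, equivalent layers have equal populations. Hence $\varepsilon-e_p$ converges, locally uniformly in $(A_1,A_2)$, to

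$$
\varepsilon_\infty=\min_{|\sigma|\le1}\tfrac12\big[e(I_+,1+\sigma)+e(I_-,1-\sigma)\big], \tag{12}
$$

where

$$
e(I,\rho)=\min_{\langle\psi^2\rangle=\rho}\Big\langle\omega\psi'^2-\sqrt I\cos X\,\psi^2+\frac G2\psi^4\Big\rangle .
$$

**Landau coefficients of the layers** Set $\psi^2=\rho(1+\nu)$ with $\nu=\nu_1\cos X+\nu_2\cos2X+\dots$, where $\nu_k=O(I^{k/2})$. The kinetic energy is $\omega\rho\langle\nu'^2/[4(1+\nu)]\rangle$. Up to order $I^2$, the energy per atom is

$$
\frac{G\rho}2-\frac{\sqrt I}{2}\nu_1+\frac{\omega+2G\rho}{8}\nu_1^2+\frac{4\omega+2G\rho}{8}\nu_2^2-\frac{3\omega}{16}\nu_1^2\nu_2+\frac{\omega}{32}\nu_1^4 .
$$

Eliminating $\nu_2$ and then $\nu_1$ gives $e=G\rho^2/2-\bar\chi(\rho)I+\bar g(\rho)I^2+O(I^3)$, with

$$
\bar\chi(\rho)=\frac{\rho}{2(\omega+2G\rho)},\qquad
\bar g(\rho)=\frac{\rho\,\omega\,(7\omega+8G\rho)}{16(\omega+2G\rho)^4(2\omega+G\rho)}>0 .
$$

Insert this into (12) and evaluate all coefficients at $\rho=1$. To quartic order in the $A_i$,

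$$
\varepsilon_\infty=\frac G2-\bar\chi I+\bar g\,(I^2+J^2)+\min_\sigma\Big(\frac G2\sigma^2-\bar\chi'J\sigma\Big),
\qquad \bar\chi'=\frac{\omega}{2(\omega+2G)^2}.
$$

The minimum is $-\bar\chi'^2J^2/(2G)$. Since $J^2=4A_1^2A_2^2\cos^2\phi$, the limiting functional has

$$
\frac{\gamma_{12}}g=4\cos^2\!\phi\,\Big[\frac{\bar\chi'^2}{2G\bar g}-1\Big]
=4\cos^2\!\phi\,\Big[\frac{2(2+s)}{s(7+8s)}-1\Big].
$$

This is the right side of (7).

**Absence of distant minima** We show that for $s>1/3$ the origin is the only global minimizer of $\bar\chi I+\varepsilon_\infty$, which is the limiting free energy at the multicritical point.

We first bound the operator $-\partial_X^2-V\cos X$ for $V>0$. It is at least $-\Lambda$ if some positive sequence satisfies

$$
(n^2+\Lambda)b_n\ge\tfrac V2(b_{n-1}+b_{n+1})\qquad\text{for all integers }n .
$$

This follows from $2|f_nf_{n+1}|\le(b_{n+1}/b_n)|f_n|^2+(b_n/b_{n+1})|f_{n+1}|^2$ for the Fourier coefficients $f_n$ of a wave function. Choose

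$$
b_0=1,\qquad b_{\pm n}=\kappa^{n-1}(\Lambda/V)^n\quad(n\ge1),\qquad V^2=2\Lambda+(2-\kappa)\Lambda^2 .
$$

The conditions for $|n|\le1$ hold with equality. Those for $|n|\ge2$ hold for every $\Lambda$ if $\kappa=1$, and for $\Lambda\le8/3$ if $\kappa=1/2$.

We use $\kappa=1/2$ for $V\le4$. For $V>4$ we use $\kappa=1$, and then $\Lambda>2$. For $0\le\rho\le2$, the quantity $V^2/2-\rho\Lambda$ equals $(1-\rho)\Lambda+\frac34\Lambda^2$ in the first case and is positive in the second. Thus

$$
\tfrac12V^2-\rho\Lambda\ \ge\ -\tfrac13\max(\rho-1,0)^2 , \tag{13}
$$

and the left side is strictly positive if $\rho\le1$ and $V>0$.

Now take a layer with population $\rho$ and squared amplitude $I_\pm$, and set $V=|\langle\psi^2\cos X\rangle|$. The operator bound, Parseval's identity and completion of a square give, respectively,

$$
\langle\psi'^2\rangle\ge V^2-\rho\Lambda,\qquad
\langle\psi^4\rangle\ge\rho^2+2V^2,\qquad
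\bar\chi I_\pm-\sqrt{I_\pm}\,V\ge-\tfrac12(\omega+2G)V^2 .
$$

Combining them,

$$
\bar\chi I_\pm+e(I_\pm,\rho)\ge\tfrac12G\rho^2+\omega\big(\tfrac12V^2-\rho\Lambda\big).
$$

Only one of the two layers can have $\rho>1$. By (13), at the minimizing $\sigma$,

$$
\bar\chi I+\varepsilon_\infty\ \ge\ \frac G2+\frac\omega2\Big(s-\frac13\Big)\sigma^2 .
$$

For $s>1/3$, the value $G/2$ is reached only if $\sigma=0$. It then requires $V=0$ in both layers, and hence $I=0$.

**Finite pump depth** It remains to transfer these conclusions to large finite $p$.

At $A_i=0$, formula (11) and strict convexity in the densities show that the positive minimizer $\psi^0$ satisfies $\|\psi^0-\sum_jw_j\|_p\to0$. Its chemical potential satisfies $\mu-e_p\to G$. The linearized Gross–Pitaevskii operator is

$$
L=h-\omega\partial_X^2+e_p-\mu+3\beta(\psi^0)^2 .
$$

By (10), its quadratic form is

$$
\langle\xi L\xi\rangle=\frac14\sum_j\langle\omega\xi_j'^2+2G\xi_j^2\rangle+\langle\xi_\perp(h-\omega\partial_X^2)\xi_\perp\rangle+o(1)\|\xi\|_p^2 .
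$$

Because $G>0$, this is bounded above and below by positive multiples of $\|\xi\|_p^2$, uniformly for large $p$.

The Gross–Pitaevskii equation and its normalization condition are polynomial in $(\psi,\mu,A_1,A_2)$. By (10), their multilinear terms are uniformly bounded in this norm and its dual. Their linearization in $(\psi,\mu)$ has a uniformly bounded inverse, since $L^{-1}$ is bounded and $\langle\psi^0L^{-1}\psi^0\rangle$ is bounded away from zero. The analytic implicit function theorem gives a bounded analytic solution on a complex neighbourhood of $A_i=0$ that does not depend on $p$.

For real $A_i$ this solution remains the positive ground state of its own mean-field operator, because that ground state is always simple and isolated. By convexity it is the minimizer.

The functions $\varepsilon-e_p$ are therefore uniformly bounded and analytic near the origin, and they converge at real points. By Vitali's theorem they converge there with all derivatives. This proves (7) and the positivity of $g$.

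Finally, let $s>s_*$ and $\cos\phi\neq0$. Regard $\mathcal F$ as a function of $(A_1^2,A_2^2)$. Its Hessian does not depend on $d_1,d_2$, and at the origin its eigenvalue along $(1,-1)$ is the rescaled coupling $\gamma_{12}<0$. Hence there is a fixed neighbourhood of the origin that, for all large $p$, contains no local minimum with $A_1A_2\neq0$.

The bound

$$
\varepsilon-\varepsilon(0,0)\ge-|A_1|-|A_2|-\frac{I}{2p^2}
$$

confines global minimizers to a fixed compact set when both $d_i/(4p^2)$ are near $\bar\chi$. Since $s_*>1/3$, the limiting free energy at $d_i/(4p^2)=\bar\chi$ has its only global minimum at the origin. Local uniform convergence then places all global minimizers in the neighbourhood above, for large $p$ and $d_i$ near $\chi$. They therefore satisfy $\alpha_1\alpha_2=0$.

If $\min(d_1,d_2)<\chi$, the origin is unstable, and exchange symmetry selects the cavity with the smaller $d_i$. On the line $d_1=d_2<\chi$, the two single-cavity states are degenerate and have nonzero amplitude. The transition across this line is thus discontinuous, which completes the proof of Result 3.
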